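\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Sph}{\mathbf{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{coralph}[theoremalph]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

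\begin{document}
\title{Sharp bounds for the action of the $\be_1$-family on the\\ $3$-primary stable homotopy groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At the prime $3$, we determine how many factors from the family $\{\be_{1+9s}\}_{s\geq0}$ are needed to annihilate various $144$-periodic families in the stable homotopy groups of spheres. This extends a theorem of Davies to products involving $\al_1$, $\be_{6+9t/3}$, $[\al_1\be_{3+9t/3}]$, and $[\al_1\be_{7+9t}]$. It also answers his question on three families of products: two always vanish, whilst the third does not, because $\be_1^3\be_5=\pm\be_2^4\neq0$. The vanishing results come from the nilpotence of $v_1$ on smash products of generalised Moore spectra. The nonvanishing results use synthetic spectra, topological modular forms, and the Thom reduction.
\end{abstract}

\setcounter{tocdepth}{1}
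\tableofcontents

\section{Introduction}
Localised at $3$, the stable homotopy ring $\pi_\ast\Sph$ has been tabulated in a little over one hundred degrees. Beyond this range we know many periodic families of elements, but little about their products. A product can be shown to be nonzero by mapping to a simpler ring spectrum. To show that it is zero, one has to work in the sphere itself, usually in a group which has never been computed.

This article concerns multiplication by the family generated by $\be_1\in\pi_{10}\Sph$. Toda proved that $\be_1^5\neq0$ and $\be_1^6=0=\al_1\be_1^3$. Behrens--Pemmaraju \cite{BP}, Belmont--Shimomura \cite{BS}, and Carrick--Davies \cite{CD} constructed the $144$-periodic families
\[\be_{1+9t},\quad \be_{2+9t},\quad [\al_1\be_{3+9t/3}],\quad \be_{5+9t},\quad x_{81}^{(t)},\quad \be_{6+9t/3},\quad [\al_1\be_{7+9t}],\]
which begin in degrees $10$, $26$, $37$, $74$, $81$, $82$, and $109$. Here $[xy]$ is a class detected by $xy$ in the \emph{Adams--Novikov spectral sequence} (ANSS). These names only specify homotopy classes up to higher filtration. We use the representatives given by any $v_2^9$-self-map of $\Sph/(3,v_1^8)$; see Df.~\ref{df:families}. Throughout, we write
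\[P_n=\prod_{i=1}^n\be_{1+9s_i}\]
for a product with arbitrary indices $s_i\geq0$, and $P_0=1$.

\begin{theoremalph}\label{main:sharp}
Let $n,t\geq0$ and $x,x'\in\{\be_{1+9s},\be_{6+9s/3}\}_{s\geq0}$. Then
\begin{enumerate}
\item $xx'P_n\neq0$ if and only if $n\leq3$,
\item $\al_1xx'P_n\neq0$ if and only if $n=0$,
\item each of $\be_{2+9t}P_n$ and $\al_1\be_{2+9t}P_n$ is nonzero if and only if $n\leq2$,
\item each of $[\al_1\be_{3+9t/3}]P_n$ and $\al_1[\al_1\be_{3+9t/3}]P_n$ is nonzero if and only if $n\leq1$, and
\item $\al_1[\al_1\be_{7+9t}]P_n\neq0$ if and only if $n\leq1$.
\end{enumerate}
\end{theoremalph}

The closest earlier result is that of Davies \cite[Th.A]{Da}, which builds on work of Shimomura \cite{Sh00}. It consists of part 1 with $x$ and $x'$ both in the $\be_1$-family, part 3, and the first product of part 4 with $t=0$. Most of the lower bounds above also appear in \cite[Th.B]{CD} and \cite[Th.C]{Da}. Our main contribution is the matching upper bounds. For the three remaining families we prove the following.

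\begin{theoremalph}\label{main:uniform}
Let $t\geq0$. Then
\begin{enumerate}
\item $\be_{5+9t}P_4=0$, but $\be_1^3\be_5=\pm\be_2^4\neq0$,
\item $[\al_1\be_{7+9t}]P_3=0$, but $[\al_1\be_{7+9t}]P_2\neq0$ whenever $t+s_1+s_2\equiv2$ modulo $3$, and
\item $x_{81}^{(t)}P_5=0$.
\end{enumerate}
\end{theoremalph}

Tab.~\ref{tab:compare} compares these bounds with those which follow from \cite[Th.A \& Cor.B]{Da}. In particular, we can answer \cite[Q.2.13]{Da}.

\begin{coralph}\label{main:question}
The products $\al_1P_3$ and $\al_1\be_{6/3}P_2$ always vanish. The products $\be_{5+9t}P_3$ do not always vanish.
\end{coralph}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
$y$ & from \cite{Da} & here\\ \hline
$\al_1$ & $4$ & $3$\\
$\be_{6+9t/3}$ & $6$ & $5$\\
$\be_{6+9t/3}\be_{6+9w/3}$ & $6$ & $4$\\
$\al_1\be_{6+9t/3}$ & $4$ ($3$ if $t=0$) & $2$\\
$\al_1\be_{6+9t/3}\be_{6+9w/3}$ & $4$ ($3$ if $tw=0$) & $1$\\
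{}$[\al_1\be_{3+9t/3}]$ & $6$ ($2$ if $t=0$) & $2$\\
{}$[\al_1\be_{7+9t}]$ & $6$ & $3$\\
$\al_1[\al_1\be_{7+9t}]$ & $4$ & $2$\\
$\be_{5+9t}$ & $4$ & $4$\\
$x_{81}^{(t)}$ & $6$ & $5$\\ \hline
\end{tabular}
\caption{Values of $n$ for which every product $yP_n$ vanishes. Each entry of the right column, except possibly the last, is the least such value.}\label{tab:compare}
\end{table}

In \cite{Da}, one index is varied using a self-map of $\Sph/(3,v_1)$. The other indices are then varied using Toda's relation on the $E_2$-page, which controls products up to higher filtration. We work instead in a smash power of $\Sph/(3,v_1^8)$, with one factor for each periodic class. A relation there can be made periodic in every index independently, and this gives equalities in $\pi_\ast\Sph$. Our manipulations with Moore spectra follow the methods of Toda \cite{To} and Oka \cite{Ok}. The same self-map was recently used by Wan \cite{Wa} to construct a family beginning in degree $153$, which we do not consider.

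Our results disagree with two statements of \cite{Da}. First, \cite[Rmk.2.8]{Da} asserts that $\be_1^3\be_5=0$. Second, \cite[Cor.4.4]{Da} fails in stem $130$, as we explain in Rmk.~\ref{rmk:130}. For this reason we prove all the lower bounds that we need.

Some cases remain open. We do not decide $x_{81}^{(t)}P_4$, nor $\be_{5+9t}P_3$ and $[\al_1\be_{7+9t}]P_2$ for the indices not covered by Th.~\ref{main:uniform}. We also have no sharp bound for products with three or more factors $\be_{6+9s/3}$. Finally, our nonvanishing statements hold for all representatives of the named classes, but we only claim the vanishing statements for those of Df.~\ref{df:families}.

\subsection*{Outline}
In \S\ref{sec:moore}, we bound the nilpotence of $v_1$ on certain smash products and define the families. The upper bounds are proved in \S\ref{sec:vanishing}, and the periodic lower bounds in \S\ref{sec:nonvanishing}. In \S\ref{sec:104}, we compute $\be_1^3\be_5$ and assemble the main theorems.

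\subsection*{Notation}
All spectra are $3$-local. We write $\otimes$ for the smash product and $\doteq$ for equality up to sign, and we often suppress suspensions. The groups $\Ext^{f,t}(N)$ are taken in $\BP_\ast\BP$-comodules, and $\Ext^{f,t}=\Ext^{f,t}(\BP_\ast)$. The latter vanishes unless $4\mid t$. We use the geometric boundary theorem \cite[Th.2.3.4]{Ra} without comment.

Let $M=\Sph/3$, with boundary map $\partial\colon M\to\Sigma\Sph$ and Adams self-map $v_1$. Write $\bar y\in\pi_\ast M$ for the reduction of $y\in\pi_\ast\Sph$, and put $v^k=v_1^k\bar1$, so that $\partial v=\al_1$. Let $C_n\subseteq\pi_n\Sph$ and $T_n\subseteq\pi_nM$ be the kernels of $K(1)$-localisation. By Adams \cite{Ad} and Miller \cite{Mi}, $T_\ast$ is the $v_1$-power torsion, there is a splitting $\pi_\ast M=\F_3[v_1]\{\bar1,\bar\al_1\}\oplus T_\ast$, and there are exact sequences
\begin{equation}\label{eq:T}
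0\to C_n/3\to T_n\xrightarrow{\partial}C_{n-1}[3]\to0.
\end{equation}

We take the following from \cite[Tab.A3.4]{Ra}. For $n\leq102$, the group $C_n$ vanishes unless $n$ is one of
\begin{gather*}
10,\ 13,\ 20,\ 23,\ 26,\ 29,\ 30,\ 36\text{--}40,\ 42,\ 45\text{--}47,\ 49,\ 50,\ 52,\ 55,\\
62,\ 65,\ 68,\ 72,\ 74,\ 75,\ 78,\ 81,\ 82,\ 84\text{--}86,\ 90\text{--}95,\ 99\text{--}102.
\end{gather*}
We have $C_{101}=\be_1C_{91}$ and $C_{102}=\be_1C_{92}$. Writing $B=\be_{6/3}$, we have the following $\F_3$-bases.
\[\begin{array}{|c|l||c|l||c|l|}\hline
n&C_n&n&C_n&n&C_n\\ \hline
10&\be_1&47&\be_1x_{37}&82&B\\
13&\al_1\be_1&49&\al_1\be_1^2\be_2&85&\al_1B,\ \be_1x_{75}\\
26&\be_2&50&\be_1^5&90&\be_6\\
30&\be_1^3\doteq\langle\al_1,3,\be_2\rangle&74&\be_5&94&\al_1\be_1\ga_2,\ \be_1^2\be_5\\
37&x_{37}=\langle\al_1,\al_1,\be_1^3\rangle&78&\be_2^3\doteq\be_1x_{68}&95&\al_1\be_1B\\
46&\be_1^2\be_2&81&\ga_2,\ x_{81}=\langle\al_1,\al_1,\be_5\rangle&104&\al_1\be_1^2\ga_2\\ \hline
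\end{array}\]
As $\be_1\doteq\langle\al_1,\al_1,\al_1\rangle$, we have $\al_1x_{37}\doteq\be_1^4$ and $\al_1x_{81}\doteq\be_1\be_5$. Every description of a group $T_n$ below is read off from this data and (\ref{eq:T}). The group $C_{104}$ is only used in \S\ref{sec:104}.

\section{Nilpotence on generalised Moore spectra}\label{sec:moore}
The aim of this section is Pr.~\ref{pr:nilpotence}. We begin with some standard facts; see \cite{To}. The spectrum $M$ has a unique unital multiplication $\mu$. It is commutative but not associative, and $d(m)=\overline{\partial m}$ is a derivation. There is an isomorphism
\[\pi_rM\oplus\pi_{r+1}M\xrightarrow{\simeq}[M,M]_r,\qquad (m,m')\mapsto\mu(m\otimes1)+m'\partial,\]
which is linear over $\pi_\ast\Sph$ and for postcomposition with $v_1$. We call $m$ and $m'$ the \emph{components} of a self-map. In particular, $[M,M]_4=\F_3\{v_1\}$ and $[M,M]_5=0$, so $\mu(v_1\otimes1)=v_1\mu=\mu(1\otimes v_1)$.

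Define $F_j=\Sigma^{-4j-1}\Sph/(3,v_1^j)$ by the cofibre sequence
\[\Sigma^{-4j-1}M\xrightarrow{q}F_j\xrightarrow{\ep}M\xrightarrow{v_1^j}\Sigma^{-4j}M.\]
There are transition maps $F_j\to F_{j+k}$ which commute with $\ep$ and carry $q$ to $qv_1^k$. We keep the same name for a class and its images under these maps.

A homotopy $\mu(v_1\otimes1)\simeq v_1\mu$ makes $M$ act on the tower $M\to\Sigma^{-4}M\to\cdots$. Taking fibres gives pairings $\mu\colon F_j\otimes M\to F_j$, written $\eta\cdot m$, which commute with $q$, $\ep$, and the transition maps. They are unital because $[M,M]_5=0$. For $X=M$ or $F_j$, the map $(\mu,1\otimes\partial)\colon X\otimes M\to X\oplus\Sigma X$ is then an equivalence, compatible with all these maps. If $\sigma\colon\Sigma X\to X\otimes M$ is the inclusion of the second summand, then
\begin{equation}\label{eq:split}
\eta\otimes m=(\eta\cdot m)\otimes\bar1\pm\sigma((\partial m)\eta)\qquad\text{for }\eta\in\pi_\ast X,\ m\in\pi_\ast M.
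\end{equation}

\begin{lemma}\label{lm:move}
If $m\in\pi_\ast M$ and $v_1m=0$, then the maps $v_1^2\otimes m$ and $v_1\otimes\al_1m$ from $M$ to $M\otimes M$ are null.
\end{lemma}

\begin{proof}
Put $N=1\otimes v_1-v_1\otimes1$, so $\mu N=0$. The twist splits $M\otimes M$ into two eigenspectra. The negative one is the image of $\sigma$, and $\mu$ is an equivalence on the positive one. As $N$ anticommutes with the twist, $N\sigma$ lands in the positive one, and so $N\sigma=0$. Hence $N=\sigma n\mu$, where $n=(1\otimes\partial)N(1\otimes\bar1)\doteq\al_1$. It follows that $N^2=0=\al_1N$. Since $N$ commutes with $1\otimes v_1$, we obtain
\[v_1^2\otimes1=(1\otimes v_1-2N)(1\otimes v_1),\qquad \al_1(v_1\otimes1)=\al_1(1\otimes v_1).\]
Now precompose with $1\otimes m$.
\end{proof}

\begin{lemma}\label{lm:low}
\begin{enumerate}
\item If $n\geq0$ and $T_{n+4j+1}=0$, then $\ep\colon\pi_nF_j\to T_n$ is injective.
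\item Let $g$ be a self-map of $F_j$ of degree $0\leq r\leq4j$ with $gq=0$ and $\ep g=0$. Then $g=qf\ep$ for a self-map $f$ of $M$ with components in $T_{r+4j+1}$ and $T_{r+4j+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In degrees at least $4j$, the summand $\F_3[v_1]\{\bar1,\bar\al_1\}$ is divisible by $v_1^j$, so it is killed by $q$. This gives part 1.

For part 2, write $g=g'\ep$. As $\ep g'\ep=0$, we have $\ep g'=hv_1^j$ for some $h\in[M,M]_{r-4j}$. As $v_1^j\ep=0$, we have $v_1^jhv_1^j=0$, so $h$ is $K(1)$-locally null. But $T_n=0$ for $n\leq1$, so $h=0$. Hence $g'=qf$ for some $f$, and as in part 1 we may discard the part of $f$ which is not torsion.
\end{proof}

The group $T_{11}$ is generated by a class $m_1$ with $\partial m_1=\be_1$. We have $m_1\cdot m_1=0$, as $m_1$ has odd degree. Since $T_{14}\simeq\F_3$ and $T_{15}=T_{17}=T_{18}=0$, we also have
\begin{equation}\label{eq:m1}
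\al_1m_1\doteq\be_1v,\qquad v_1m_1=0,\qquad \al_1\be_1v=0,\qquad \be_1v^2=0.
\end{equation}

\begin{prop}\label{pr:nilpotence}
The map $1\otimes v_1^5$ is null on $F_4\otimes M$, and $1\otimes v_1^7$ is null on $F_6\otimes M$.
\end{prop}

\begin{proof}
We have $1\otimes v_1^k=(1\otimes\mu)(1\otimes v^k\otimes1)$. The map $1\otimes v^k\colon F_j\to F_j\otimes M\simeq F_j\oplus\Sigma F_j$ is the pair consisting of $\rho_k=(-)\cdot v^k$ and multiplication by $\al_k=\partial v^k$. By unitality, $\al_k$ acts on $M$ and on $F_j$ through $\bar\al_k=d(v^k)=k\al_1v^{k-1}$. Since $\rho_jq=qv_1^j=0$ and $\ep\rho_j=v_1^j\ep=0$ on $F_j$, Lm.~\ref{lm:low} gives $\rho_j=qf\ep$, where $f$ has components in $T_{8j+1}$ and $T_{8j+2}$.

For $j=4$, we have $T_{33}=T_{34}=0$, so $\rho_4=0$. Thus $1\otimes v_1^4=\al_4\Theta$ for some self-map $\Theta$ of $F_4\otimes M$. As $\pi_{18}\Sph=0$,
\[1\otimes v_1^5=\al_4(1\otimes v_1)\Theta\doteq\al_1(1\otimes v_1^4)\Theta\doteq\al_1\al_4\Theta^2=0.\]

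For $j=6$, we have $\bar\al_6=0$, so $1\otimes v^6=(1\otimes\bar1)qf\ep$ and $1\otimes v^7=(qf\ep)\otimes v$. The group $T_{49}$ is spanned by $\al_1\be_1^2\bar\be_2$, and $T_{50}$ by $\al_1\be_1\bar x_{37}$ and $\al_1\be_1\be_2m_1$. So $f$ is divisible by $\al_1\be_1$, and $1\otimes v^7=0$ by (\ref{eq:m1}).
\end{proof}

We now fix our families. Write elements of $\BP_\ast F_j$ as fractions with denominator $v_1^j$, so that the transition maps are inclusions. There are homotopy classes as follows.
\[\begin{array}{|l|c|c|c|c|c|}\hline
\text{class}&\xi_1\in\pi_{11}F_1&\xi_2\in\pi_{27}F_2&\xi_3\in\pi_{38}F_4&\xi_5\in\pi_{75}F_1&\xi_6\in\pi_{83}F_4\\ \hline
\text{detected by}&v_2/v_1&v_2^2/v_1&\al_1v_2^3/v_1^3&v_2^5/v_1&v_2^6/v_1^3\\ \hline
\end{array}\]
The first two are lifts of generators of $T_{11}$ and $T_{27}$, which exist as $T_{15}=T_{35}=0$. The class $\xi_5$ is due to Oka; see the proof of \cite[Cor.1.2]{BP}. The classes $\xi_3$ and $\xi_6$ are constructed in \cite[\S5]{BS}. Put $m_k=\ep\xi_k$, so that $\partial m_2=\be_2$, $\partial m_5=\be_5$, and $\partial m_6=B$.

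Set $\xi_7=\xi_2\cdot m_6\in\pi_{110}F_2$. Modulo $(3,v_1)$, the class $m_6$ is represented by $\pm v_2^3t_1^9$, and $\eta_R(v_3)=v_3+v_2t_1^9-v_2^3t_1$. Hence $\xi_7$ is detected by $\pm\al_1v_2^7/v_1$, which is the class used in \cite[\S5]{BS}. Lastly, as $T_{98}=0$, we can choose $\xi_{81}\in\pi_{82}F_4$ with $\partial\ep\xi_{81}=x_{81}$; compare \cite[Df.3.28]{CD}.

\begin{mydef}\label{df:families}
Let $V$ be a self-map of $F_8$ inducing $v_2^9$ on $\BP$-homology, which exists by \cite[Cor.4.7]{BS}. For $k=1,2,3,5,6,7,81$, we denote the class $\partial\ep V^t\xi_k$ by
\[\be_{1+9t},\quad\be_{2+9t},\quad[\al_1\be_{3+9t/3}],\quad\be_{5+9t},\quad\be_{6+9t/3},\quad[\al_1\be_{7+9t}],\quad x_{81}^{(t)},\]
respectively. Up to sign, the first six are detected by the $E_2$-classes of the same names.
\end{mydef}

\section{Vanishing of periodic products}\label{sec:vanishing}
In this section we prove all of our upper bounds. The only property of Df.~\ref{df:families} that we use is that each class has the form $\varphi(\xi_k)$ for some map $\varphi\colon F_8\to\Sph$. The first step removes the indices $s_i$ from the problem.

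\begin{lemma}\label{lm:absorb}
For $n\geq1$, there is a map $\Phi\colon F_6\otimes M\to F_6$ such that multiplication by $P_n$ on $F_6$ equals $\Phi\circ(1\otimes\be_1^{n-1}m_1)$.
\end{lemma}

\begin{proof}
The map $F_6\otimes F_1\to F_6\otimes F_8$ carries $1\otimes q$ to $1\otimes qv_1^7$, which is null by Pr.~\ref{pr:nilpotence}. It therefore factors through $1\otimes\ep$. So for any $\varphi\colon F_8\to\Sph$, multiplication by $\varphi(\xi_1)$ on $F_6$ factors through $1\otimes m_1$. Composing $n$ such factorisations, we see that $P_n$ factors through $1\otimes m_1^{\otimes n}$. By (\ref{eq:split}), we have $m_1\otimes m_1\doteq\sigma(\be_1m_1)$. By induction, $m_1^{\otimes n}$ is the image of $\be_1^{n-1}m_1$ under a map $M\to M^{\otimes n}$.
\end{proof}

\begin{mydef}
Let $K\subseteq\pi_\ast M$ consist of the classes $\ep\eta$, where $\eta\in\pi_\ast F_4$ and $\eta\otimes m_1=0$ in $\pi_\ast(F_6\otimes M)$.
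\end{mydef}

\begin{lemma}\label{lm:K}
The subgroup $K$ is closed under multiplication by $\pi_\ast M$. For any $\eta\in\pi_\ast F_4$:
\begin{enumerate}
\item if $\ep\eta\in K$, then $\eta\otimes m_1=0$ in $\pi_\ast(F_6\otimes M)$;
\item if $\be_1^{n-1}\ep\eta\in K$, then $\varphi(\eta)P_n=0$ for every $\varphi\colon F_8\to\Sph$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $(\eta\cdot m)\otimes m_1$ is an image of $\eta\otimes m_1\otimes m$. Two classes in $\pi_\ast F_4$ with the same image under $\ep$ differ by some $qz$. This becomes $qv_1^2z$ in $F_6$, and $v_1^2z\otimes m_1=0$ by Lm.~\ref{lm:move}. This proves part 1. Part 2 follows from part 1 and Lm.~\ref{lm:absorb}.
\end{proof}

To find elements of $K$, we need some relations in low degrees. As $\partial(v_1m_2)\in\langle\al_1,3,\be_2\rangle$ and $T_{31}\simeq\F_3$, we have the first relation below. The second follows by applying $d$.
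\begin{equation}\label{eq:m2}
\be_1^2m_1\doteq v_1m_2,\qquad \overline{\be_1^3}\doteq\al_1m_2\pm\be_2v.
\end{equation}
Part 1 of Lm.~\ref{lm:low} shows that $\ep$ is injective on $\pi_{31}F_3$, and that
\begin{equation}\label{eq:zero}
\pi_{22}F_3=\pi_{57}F_3=\pi_{58}F_3=0,\qquad\pi_{15}F_4=\pi_{16}F_4=0,\qquad\pi_{34}F_6=0.
\end{equation}
In particular, $\xi_1\cdot m_1=0$ in $F_3$. Using (\ref{eq:split}) and (\ref{eq:m2}), we find that in $F_3\otimes M$ and $F_3$,
\begin{equation}\label{eq:xi1}
\xi_1\otimes m_1\doteq\sigma(\be_1\xi_1),\qquad\be_1^2\xi_1\doteq\xi_2\cdot v.
\end{equation}
It also follows from (\ref{eq:zero}) that $[\Sigma^{15}M,F_4]=0$, so
\begin{equation}\label{eq:null}
\text{the map }\ \xi_1\cdot v_1(-)\colon\Sigma^{15}M\to F_4\ \text{ is null.}
\end{equation}

\begin{lemma}\label{lm:95}
There is a class $y\in C_{81}$ such that $\overline{\al_1\be_1B}\doteq v_1^3m_6+\be_1yv$.
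\end{lemma}

\begin{proof}
As $C_{94}=\al_1\be_1C_{81}$, the group $T_{95}$ is spanned by $\overline{\al_1\be_1B}$ and $\be_1C_{81}v$. So for some $y\in C_{81}$, the class $u=v_1^2m_6+\be_1\bar y$ satisfies $v_1u=c\,\overline{\al_1\be_1B}$ with $c\in\F_3$. This $u$ has Adams--Novikov filtration exactly $1$, since $\partial u$ is detected by $\be_6$.

If $c=0$, then $u$ lifts to $\pi_{96}\Sph/(3,v_1)$. The lift has filtration $0$, so it is detected by $\pm v_2^6$. But $v_2^6$ is not a permanent cycle \cite{Sh97}. Indeed, it maps to $\Delta^4$ in the ANSS for $\TMF/(3,v_1)$, where $d_5(\Delta^4)\doteq\al_1\be_1^2\Delta^3\neq0$.
\end{proof}

\begin{prop}\label{pr:easyK}
The subgroup $K$ contains $\al_1\be_1m_1$, $T_{47}$, $T_{48}$, and $T_{96}$.
\end{prop}

\begin{proof}
The group $T_{47}$ is spanned by $\be_1\bar x_{37}$ and $\be_1^2m_2$. These are killed by $v_1^2$, so they lift to $F_3$, and $\pi_{58}(F_3\otimes M)=0$ by (\ref{eq:zero}).

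The groups $T_{48}$ and $T_{96}$ are generated by $x_{37}m_1$ and $\al_1Bm_1$. By (\ref{eq:xi1}), it remains to show that $\al_1\be_1^2\xi_1$, $\be_1x_{37}\xi_1$, and $\al_1\be_1B\xi_1$ vanish in $F_6$. The first two vanish by (\ref{eq:zero}). The third has the form $\xi_1\cdot v_1u$ by Lm.~\ref{lm:95}, so it vanishes by (\ref{eq:null}).
\end{proof}

The next class lies in degree $168$, outside the tabulated range. We use the symmetry of $\xi_6\otimes\xi_6$ in place of a computation.

\begin{prop}\label{pr:hardK}
The class $\al_1Bm_6$ lies in $K$.
\end{prop}

\begin{proof}
Put $\theta=\xi_6\cdot\al_1m_1\doteq\xi_6\cdot\be_1v\in\pi_{97}F_4$. By (\ref{eq:split}), we must show that $B\theta$ and $\al_1\be_1B\xi_6$ vanish in $F_6$. By Lm.~\ref{lm:95}, we have $\al_1\be_1B\xi_6\doteq\xi_6\cdot v_1^3m_6\pm y\theta$. So it suffices to show that $\theta$ and $\xi_6\cdot v_1^3m_6$ vanish in $F_6$.

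\emph{The class $\theta$.} As $T_{97}=0$, we have $\theta=qz$ with $z\in\pi_{114}M$. By (\ref{eq:split}) and (\ref{eq:m1}),
\begin{equation}\label{eq:m1v}
m_1\otimes v\doteq\sigma(\al_1m_1).
\end{equation}
Hence $\al_1m_1\otimes v=0$, and so $q(v_1z)\doteq\theta\cdot v=0$ in $F_4$. Thus $v_1z=v_1^4z'$ for some $z'\in\pi_{102}M=T_{102}$. This group is spanned by $\be_1\overline{C_{92}}$ and $C_{91}m_1$, so it is killed by $v_1^2$. The image of $\theta$ in $F_6$ is therefore $qv_1^2z=qv_1^5z'=0$.

\emph{The class $\xi_6\cdot m_6$.} Let $\chi$ be the twist of $F_4\otimes F_4$, and put $e=(1-\chi)/2$. As $M$ is commutative, the map $\mu(1\otimes\ep)e\colon F_4\otimes F_4\to F_4$ is killed by $\ep$. It therefore equals $qE$ for some $E\colon F_4\otimes F_4\to\Sigma^{-17}M$. As $\xi_6$ has odd degree, $e$ fixes $\xi_6\otimes\xi_6$. Hence $\xi_6\cdot m_6=qw$, where $w=E(\xi_6\otimes\xi_6)$. By Pr.~\ref{pr:nilpotence},
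\[v_1^5w=\mu(E\otimes1)(\xi_6\otimes\xi_6\otimes v^5)=0.\]

\emph{The class $\xi_6\cdot v_1^3m_6$.} Applying $\mu(1\otimes v_1^3)$ to (\ref{eq:split}) gives
\[\xi_6\cdot v_1^3m_6=\pm qv_1^3w\pm B\,\omega(\xi_6)\in\pi_\ast F_4,\qquad\text{where }\omega=\mu(1\otimes v_1^3)\sigma.\]
The first term becomes $\pm qv_1^5w=0$ in $F_6$. The self-map $\omega$ of $F_4$ has degree $13$. On $M$, the same formula gives $v_1^3\mu\sigma=0$, so $\omega q=0$ and $\ep\omega=0$. By Lm.~\ref{lm:low}, we have $\omega=qf\ep$, where $f$ has components in $T_{30}$ and $T_{31}$. As $T_{34}=T_{35}=0$, we have $v_1f=0$, so the second term vanishes in $F_5$.
\end{proof}

We can now let two factors range over the family $\be_{6+9s/3}$.

\begin{prop}\label{pr:triple}
For $x,x'\in\{\be_{1+9s},\be_{6+9s/3}\}_{s\geq0}$, we have $xx'P_1v=0$ in $\pi_\ast M$.
\end{prop}

\begin{proof}
Write $x=\varphi(\xi)$ and $x'=\varphi'(\xi')$. We may assume that $(\xi,\xi')$ is $(\xi_1,\xi_1)$, $(\xi_1,\xi_6)$, or $(\xi_6,\xi_6)$. Put $m=\ep\xi$ and $m'=\ep\xi'$. By Lm.~\ref{lm:absorb}, the class $xx'P_1v$ is the image of $\xi\otimes\xi'\otimes m_1\otimes v$ under a map $F_6\otimes F_8\otimes M\otimes M\to M$. By (\ref{eq:m1v}), it suffices to prove that
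\[\xi\otimes\xi'\otimes\al_1m_1=0\in\pi_\ast(F_6\otimes F_8\otimes M).\]

By Pr.~\ref{pr:nilpotence}, the map $1\otimes\ep\colon F_6\otimes F_7\to F_6\otimes M$ has a section $\lambda$. So in $F_6\otimes F_7$ we have
\[\xi\otimes\xi'=\lambda(\xi\otimes m')+(1\otimes q)z\]
for some $z\in\pi_\ast(F_6\otimes M)$. In $F_6\otimes F_8$, the second term becomes $(1\otimes qv_1)z$. Its smash product with $\al_1m_1$ is zero by Lm.~\ref{lm:move}.

It remains to show that $\xi\otimes m'\otimes\al_1m_1=0$ in $F_6\otimes M\otimes M$. By (\ref{eq:split}) and Lm.~\ref{lm:K}, this holds if $\al_1m\cdot m'$ and $\al_1(\partial m')m$ lie in $K$. The first class is zero, because either $m=m'$ has odd degree, or the class lies in $T_{97}=0$. The second is $\al_1\be_1m_1$, $\al_1Bm_1$, or $\al_1Bm_6$. These lie in $K$ by Prs.~\ref{pr:easyK} and \ref{pr:hardK}.
\end{proof}

\begin{cor}\label{cor:vanishing}
For $t\geq0$ and $x,x'$ as above, the following products are zero in $\pi_\ast\Sph$:
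\begin{gather*}
\al_1xx'P_1,\qquad xx'P_4,\qquad\be_{2+9t}P_3,\qquad[\al_1\be_{3+9t/3}]P_2,\\
{}[\al_1\be_{7+9t}]P_3,\qquad\al_1[\al_1\be_{7+9t}]P_2,\qquad\be_{5+9t}P_4,\qquad x_{81}^{(t)}P_5.
\end{gather*}
\end{cor}

\begin{proof}
The first product is $\partial(xx'P_1v)=0$. For the second, Lm.~\ref{lm:absorb} and (\ref{eq:xi1}) show that any threefold product has the form
\[P_3=\varphi(P_2\xi_1)\doteq\varphi\Phi(\xi_1\otimes\be_1m_1)\doteq\varphi\Phi\sigma(\xi_2\cdot v).\]
So $P_3=h(v)$ for some map $h\colon M\to\Sph$, and $xx'P_1P_3=h(xx'P_1v)=0$.

For the rest we use part 2 of Lm.~\ref{lm:K}, together with Pr.~\ref{pr:easyK}. The classes $\be_1^2m_2\in T_{47}$ and $\be_1m_3\in T_{48}$ lie in $K$. So do $\be_1^2\ep\xi_7=(\be_1^2m_2)\cdot m_6$ and $\al_1\be_1\ep\xi_7\doteq m_2\cdot(\al_1\be_1m_6)$, as $\al_1\be_1m_6\in T_{96}$. This deals with the next four products.

Since $v_1m_5=0$, applying $d$ gives $\al_1m_5\doteq\be_5v$. Multiplying the second relation of (\ref{eq:m2}) by $m_5$ then gives
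\begin{equation}\label{eq:beta5}
\be_1^3m_5\doteq m_2\cdot\be_5v,\qquad\text{where }\be_5v\in T_{78}=\F_3\{\overline{\be_2^3}\}.
\end{equation}
So $\be_1^3m_5$ is a multiple of $\be_2^3m_2$. This lies in $K$, because $\be_2^3m_1\in T_{89}=0$. Hence $\be_{5+9t}P_4=0$.

Finally, put $m=\ep\xi_{81}$. We have $\al_1m\equiv\pm\be_1m_5$ modulo $\overline{C_{85}}$. Therefore $\be_1^4m\doteq x_{37}\al_1m$ lies in $\be_1x_{37}\pi_\ast M+\F_3\{\overline{\be_1^4B}\}$. The first summand is contained in $K$, as $\be_1\bar x_{37}\in T_{47}$. By (\ref{eq:m2}),
\[\overline{\be_1^4B}\doteq\al_1\be_1Bm_2\pm\be_2\be_1Bv.\]
Here $\be_1Bv\in T_{96}\subseteq K$. Also $\al_1\be_1Bm_2\in K$, because $\al_1\be_1Bm_1=0$ by Lm.~\ref{lm:95} and (\ref{eq:m1}). Thus $\be_1^4m\in K$, and $x_{81}^{(t)}P_5=0$.
\end{proof}

\section{Nonvanishing of periodic products}\label{sec:nonvanishing}
We follow the strategy of \cite[\S4]{Da}: a product is nonzero if any differential killing it would have to begin in filtration at most $2$, and no class there can support that differential. Let $\1$ be the $\BP$-synthetic sphere \cite{Ps}, graded by stem and filtration, so that $|\tau|=(0,-1)$ and $\pi_{n,f}\1/\tau=\Ext^{f,n+f}$.

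\begin{lemma}\label{lm:source}
Suppose that $y\in\pi_{n,f}\1$ maps to zero in $\pi_n\Sph$.
\begin{enumerate}
\item If $n\equiv2$ modulo $4$ and $f\leq6$, or if $n\equiv3$ modulo $4$ and $f\leq5$, then $y=0$.
\item If $n\equiv1$ modulo $4$ and $f=4$, then $y$ is the $\tau$-Bockstein of a class in $\Ext^{2,n+3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $y$ is $\tau$-power torsion. The kernel of $\tau$ on $\pi_{n,g}\1$ is the image of the Bockstein from $\Ext^{g-2,n+g-1}$. This Bockstein vanishes for $g\leq3$, as the $0$- and $1$-lines consist of permanent cycles. Its source vanishes unless $n+g\equiv1$ modulo $4$. So $\tau$ is injective for all $g\leq f$ in part 1, and for all $g<f$ in part 2.
\end{proof}

The next lemma takes the place of \cite[Cor.4.4]{Da}.

\begin{lemma}\label{lm:twoline}
If $t\equiv52$ modulo $144$, or $t\equiv420$ modulo $432$, then $\be_1\Ext^{2,t}=0$.
\end{lemma}

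\begin{proof}
Put $a_0=1$ and $a_n=4\cdot3^{n-1}-1$ for $n\geq1$. By \cite[Th.2.6]{MRW}, there is a class $\be_{3^ns/j,e}$ of internal degree $16\cdot3^ns-4j$ whenever
\[3\nmid s,\qquad3^{e-1}\mid j,\qquad1\leq j\leq a_{n-e+1},\qquad\text{and }j\leq3^n\text{ if }s=1,\]
and these classes generate $\Ext^2$. Each is the double boundary of a fraction with denominator $3^ev_1^j$, whose numerator does not depend on $j$.

In both cases $t\equiv4$ modulo $16$, so $j\equiv3$ modulo $4$ and $n\geq1$. If $n=1$, then $j=3$ and $t\equiv36$ or $84$ modulo $144$, which is false. So $n\geq2$. In the first case $j\equiv23$ modulo $36$, so $e=1$. In the second case $j\equiv3$ modulo $36$, so $e\leq2$. Here $n\geq3$, since $n=2$ would force $j=3$ and then $3\mid s$.

All the relevant upper bounds on $j$ are therefore congruent to $9$, $11$, $27$, or $35$ modulo $36$. Hence $j+3$ satisfies the same conditions as $j$. It follows that $\be_{3^ns/j,e}$ is the boundary of $v_1^3z$ for some $z\in\Ext^1(\BP_\ast/3^e)$. Finally, $\be_1v_1^3$ lies in $\Ext^{2,24}(\BP_\ast/3^e)$, which vanishes as $\Ext^{2,24}=\Ext^{3,24}=0$.
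\end{proof}

Let $\TMF_\BP$ be the synthetic analogue of $\TMF$. Let $\J^2_\BP$ be the fibre of $\psi^2-1$ on $\TMF_\BP$, with boundary map $\partial_\J$ of bidegree $(-1,1)$. We recall the following facts from \cite{Ba} and \cite[\S3]{Da}.

In positive filtration, $\pi_{\ast,\ast}\TMF_\BP/\tau$ agrees with $\F_3[\al,\be,\Delta^{\pm1}]/(\al^2)$, and $\psi^2$ acts trivially there. Here $\al$ and $\be$ are the images of $\al_1$ and $\be_1$. The classes $\Delta^{\pm3}$ and $[\al\Delta]$ lift to $\pi_{\ast,\ast}\TMF_\BP$, where
\begin{equation}\label{eq:tmf}
\al[\al\Delta]\doteq\tau^4\be^3,\qquad\al\be^2\neq0,\qquad\tau^7\be^5\neq0,\qquad\tau^3\be^3[\al\Delta]\neq0.
\end{equation}
Lift each of our classes to $\pi_{\ast,\ast}\1$, in the filtration of its $E_2$-name. By \cite[Pr.3.10]{Da}, which rests on \cite[Th.6.5]{BS} and \cite[Th.A]{CD}, we have up to sign
\begin{gather*}
\be_{1+9t}\mapsto\be\Delta^{6t},\qquad\be_{6+9t/3}\mapsto\be\Delta^{6t+3},\\
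{}[\al_1\be_{3+9t/3}]\mapsto\be[\al\Delta]\Delta^{6t},\qquad[\al_1\be_{7+9t}]\mapsto\be[\al\Delta]\Delta^{6t+3}
\end{gather*}
in $\TMF_\BP$, and $\be_{2+9t}\mapsto\partial_\J([\al\Delta]\Delta^{6t})$ in $\J^2_\BP$. Each target group has order $3$ and injects modulo $\tau$. These images therefore depend only on the $E_2$-names.

\begin{prop}\label{pr:nonvanishing}
For $t\geq0$ and $x,x'\in\{\be_{1+9s},\be_{6+9s/3}\}_{s\geq0}$, the products
\[xx'P_3,\qquad\al_1[\al_1\be_{3+9t/3}]P_1,\qquad\al_1[\al_1\be_{7+9t}]P_1,\qquad\al_1xx',\qquad\al_1\be_{2+9t}P_2\]
are nonzero in $\pi_\ast\Sph$. So is $[\al_1\be_{7+9t}]P_2$, provided that $t+s_1+s_2\equiv2$ modulo $3$.
\end{prop}

\begin{proof}
The class $\tau^4xx'P_3$ and the second and third products lie in groups $\pi_{n,6}\1$ with $n\equiv2$ modulo $4$. Each maps to a unit multiple of $\tau^4\be^5$. The class $\al_1xx'$ lies in $\pi_{n,5}\1$ with $n\equiv3$ modulo $4$, and maps to a unit multiple of $\al\be^2$. These four cases follow from (\ref{eq:tmf}) and part 1 of Lm.~\ref{lm:source}.

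Put $k=t+s_1+s_2$. The class $y=\tau^3\al_1\be_{2+9t}P_2\in\pi_{49+144k,4}\1$ maps to $\pm\partial_\J(\tau^7\be^5\Delta^{6k})$. This is nonzero, since $\tau^7\be^5\Delta^{6k}$ generates $\pi_{50+144k,3}\TMF_\BP\simeq\F_3$ and is fixed by $\psi^2$. Suppose that $y$ vanishes in $\pi_\ast\Sph$. Then $y$ is the Bockstein of some $z\in\Ext^{2,52+144k}$, and $\be_1z=0$ by Lm.~\ref{lm:twoline}. However, $\be_1$ acts injectively on
\[\pi_{50+144k,2}\J^2_\BP/\tau=\F_3\{\partial_\J(\al\Delta^{6k+2})\}.\]
So $z$ maps to zero in $\J^2_\BP/\tau$, and then $y$ maps to zero in $\J^2_\BP$. This is a contradiction.

Similarly, $\tau^3[\al_1\be_{7+9t}]P_2\in\pi_{129+144k,4}\1$ has nonzero image in $\TMF_\BP$ by (\ref{eq:tmf}). If $k\equiv2$ modulo $3$, then Lm.~\ref{lm:twoline} applies to $\Ext^{2,132+144k}$. As $\be_1$ acts injectively on $\pi_{130+144k,2}\TMF_\BP/\tau=\F_3\{\be\Delta^{6k+5}\}$, the same argument finishes the proof.
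\end{proof}

\begin{remark}\label{rmk:130}
The last statement appears in \cite[Th.C]{Da} without the congruence. Its proof there uses the claim of \cite[Cor.4.4]{Da} that $\Ext^{2,132+144k}$ always maps to zero. This fails for $k=0$.

Indeed, locally on the moduli stack of elliptic curves, write $v_2^3=\pm\Delta^2+r$ with $r\in(3,v_1)$. The class $r$ is invariant modulo $(3,v_1^3)$. The supersingular locus has no nonzero section of weight $22$, so $r\in(3,v_1^2)$. Cubing gives $v_2^9\equiv\pm\Delta^6+3\Delta^4r$ modulo $(9,v_1^3)$. Hence the image of $\be_{9/3,2}$ is $\Delta^4$ times the image of $\be_{3/3}$, which gives $\pm\be\Delta^5\neq0$.
\end{remark}

\section{The product \texorpdfstring{$\be_1^3\be_5$}{in the 104-stem}}\label{sec:104}
It remains to compute one product in the $104$-stem. By (\ref{eq:beta5}), it is a multiple of $\be_2^4$. We first find the coefficient.

\begin{prop}\label{pr:relation}
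We have $\be_5v\doteq\overline{\be_2^3}$ in $\pi_{78}M$, and hence $\be_1^3\be_5\doteq\be_2^4$.
\end{prop}

\begin{proof}
The second claim follows from the first by applying $\partial$ to (\ref{eq:beta5}). For the first, it suffices to show that $\be_5v\neq0$.

Suppose otherwise. Then $\bar\be_5$ lifts to a class $z\in\pi_{79}\Sph/(3,v_1)$. As $\bar\be_5$ has filtration exactly $2$, the class $z$ has filtration at most $1$. By sparsity, it is detected by a nonzero class $\zeta\in\Ext^{1,80}(\BP_\ast/(3,v_1))$. Let $\delta$ be the connecting map associated with multiplication by $v_1$ on $\BP_\ast/3$.

We claim that $\delta(v_2\zeta)\in\Ext^{2,92}(\BP_\ast/3)$ is nonzero. First, $v_2\zeta\neq0$, since $\Ext^0(\BP_\ast/(3,v_1,v_2))=\F_3[v_3]$ vanishes in degree $96$. Next, $\Ext^{2,96}=0$ by \cite[Th.2.6]{MRW}, so $\Ext^{1,96}(\BP_\ast/3)$ is generated by $v_1^{23}\al_1$. This reduces to zero modulo $v_1$. So $\delta$ is injective in this degree, which proves the claim.

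By (\ref{eq:null}), the map $\xi_1\cdot(-)$ extends to a map $g\colon\Sigma^{11}\Sph/(3,v_1)\to F_4$. On $\BP$-homology, $g$ sends $1$ to $v_2/v_1$. Thus $\delta(v_2\zeta)$ is a permanent cycle representing $\ep g(z)$, and it cannot be hit by a differential as it has filtration $2$. So $\ep g(z)$ is a nonzero element of $T_{90}=\F_3\{\bar\be_6\}$, and $\delta(v_2\zeta)\doteq\bar\be_6$ on the $E_2$-page.

The image of $\delta$ is killed by $v_1$. Hence $\al_1\be_6\doteq\partial(v_1\bar\be_6)=0$ in $\Ext^{3,96}$. This contradicts the theorem of Miller--Ravenel--Wilson that $\al_1\be_{(p-1)p^n}\neq0$ in $\Ext^3$ at odd primes $p$; see \cite[\S2]{MRW} or \cite[\S5.4]{Ra}.
\end{proof}

Let $\mathcal P=\F_3[t_1,t_2,\ldots]$ be the reduction of $\BP_\ast\BP$ modulo $(3,v_1,v_2,\ldots)$. The \emph{Thom reduction} is the induced ring map $\Ext^{\ast,\ast}\to H^{\ast,\ast}(\mathcal P)$. By \cite[\S9]{MRW}, it sends $\be_5$ to zero and $\be_2$ to $\pm k_0$, where $k_0$ is represented by $t_2|t_1^3-t_1|t_1^6$. The next statement lies in a well-charted range, see \cite[\S3]{BP}, and we claim no novelty for it.

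\begin{lemma}\label{lm:k0}
The class $k_0^4\in H^{8,112}(\mathcal P)$ is nonzero.
\end{lemma}

\begin{proof}
Let $\mathcal P'=\F_3[t_1,t_2]$. In internal degrees below $156$, the Cartan--Eilenberg spectral sequence for $\mathcal P'\subseteq\mathcal P$ has $E_2$-page $H^\ast(\mathcal P')\otimes\Lambda(h_{3,0})$. Its only differential is $d_2(h_{3,0})\doteq c$, where $c=t_1|t_2^3+t_2|t_1^9$. So we must show that $k_0^4\notin cH^{6,60}(\mathcal P')$. The only monomial of bidegree $(6,60)$ on the May $E_1$-page for $\mathcal P'$ is $b_{1,0}^2b_{1,1}$, so this class spans $H^{6,60}(\mathcal P')$.

The Hopf algebra of functions on $(\Z/3)^2$ is $\F_3[x,y]/(x^3-x,y^3-y)$, with $x$ and $y$ primitive. It receives a map of ungraded Hopf algebras from $\mathcal P'$, given by $t_1\mapsto x$ and $t_2\mapsto y-x^2$. Let $w$ be the class of $x^2|x+x|x^2$, which is the Bockstein of $[x]$ up to sign. In $H^\ast((\Z/3)^2;\F_3)$, each of $b_{1,0}$, $b_{1,1}$, and $c$ maps to $\pm w$, and $k_0$ maps to $[y][x]-w$. So $cb_{1,0}^2b_{1,1}$ maps to $\pm w^4$. On the other hand, $k_0^4$ maps to $w^4-w^3[y][x]$, which is not a multiple of $w^4$.
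\end{proof}

\begin{prop}\label{pr:104}
The class $\be_1^3\be_5$ is nonzero in $\pi_{104}\Sph$.
\end{prop}

\begin{proof}
In $C_{94}$, write $\be_2x_{68}=a\,\al_1\be_1\ga_2+b\,\be_1^2\be_5$ with $a,b\in\F_3$. By sparsity, $x_{68}$ lifts to $\pi_{68,4}\1$. Suppose that $a=0$. By part 1 of Lm.~\ref{lm:source}, the relations $\be_2^3\doteq\be_1x_{68}$ and $\be_2x_{68}=b\,\be_1^2\be_5$ then hold in $\pi_{\ast,6}\1$. So $\be_2^4\doteq b\,\be_1^3\be_5$ in $\Ext^{8,112}$. The Thom reduction gives $k_0^4=0$, contradicting Lm.~\ref{lm:k0}.

Hence $a\neq0$. Multiplying by $\be_1$ gives $a\,\al_1\be_1^2\ga_2=\pm\be_2^4-b\,\be_1^3\be_5$. The left side generates $C_{104}\simeq\F_3$. The right side is a multiple of $\be_1^3\be_5$ by Pr.~\ref{pr:relation}.
\end{proof}

\begin{remark}
The relation in this stem is thus $\be_1^3\be_5\pm\be_2^4=0$. The spectrum $\J^2_\BP$ cannot distinguish it from $\be_1^3\be_5=0$, as $\be_2^2$ vanishes there \cite[Rmk.3.9]{Da}. It also follows that the bracket $\langle\al_1,\al_1,\be_1^2x_{81}\rangle$ is only defined once $x_{81}$ is corrected by a multiple of $\ga_2$.
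\end{remark}

\begin{proof}[Proof of Th.~\ref{main:uniform}]
The vanishing statements are in Cor.~\ref{cor:vanishing}. Prs.~\ref{pr:relation} and \ref{pr:104} complete part 1, and Pr.~\ref{pr:nonvanishing} completes part 2.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main:sharp}]
Each product claimed to vanish is a multiple of one in Cor.~\ref{cor:vanishing}. Each product claimed to be nonzero divides one in Pr.~\ref{pr:nonvanishing}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{main:question}]
Use part 2 of Th.~\ref{main:sharp} and part 1 of Th.~\ref{main:uniform}.
\end{proof}

\end{document}
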